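\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\swapnumbers
\newtheorem{emf}[thm]{}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\G}{\mathcal G}
\newcommand{\D}{\mathcal D}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\bc}{\mathbf c}
\newcommand{\ov}{\overline}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ax}{Ax}

\begin{document}

\title[Vassiliev invariants classify hyperbolic closed braids]
{Vassiliev invariants classify hyperbolic closed braids\\ in most surface bundles over the circle}
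\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Vassiliev invariants are known to separate braids on surfaces. This does not
settle the question for closed braids, because closing a braid replaces equality
by conjugacy.

We show that Vassiliev invariants classify closed braids with hyperbolic
complement in every closed oriented non-Seifert $3$-manifold fibered by surfaces
$F$ of genus at least two. The same holds in the circle bundle $F\times S^1$ for
closed braids whose projection fills $F$. In particular, in a closed hyperbolic
surface bundle they classify the closed braids in every primitive free homotopy
class. The invariants are explicit: they are numbers of homomorphisms to finite
groups, reduced modulo powers of an arbitrary fixed prime.
\end{abstract}

\maketitle

\section{Main Results}

\subsection{Introduction}
All manifolds are smooth and oriented. Links are oriented, their components are
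not ordered, and they are considered up to isotopy. Throughout, $F$ is a closed
connected surface of genus at least two, and $M$ is a closed $3$-manifold with a
fixed fibration $M\to S^1$ with fiber $F$. The simplest example is the trivial
circle bundle $F\times S^1$. A \emph{closed braid} is a link in $M$ that is
positively transverse to the fibers. It is \emph{hyperbolic} if its complement
has a complete hyperbolic metric of finite volume.

Chernov~\cite{Chernov} constructed an invariant of framed knots in circle bundles
over surfaces which, for most bases, contains all the information carried by
Vassiliev invariants of order one. The question behind such constructions is
whether the invariants of all orders together determine a knot. We answer it for
a large class of knots and links in closed $3$-manifolds.

The known completeness theorems closest to ours concern braids with fixed
endpoints. Vassiliev invariants separate Artin braids, by Bar-Natan~\cite{BN} and
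Kohno~\cite{Kohno}, and braids on surfaces, by Gonz\'alez-Meneses and
Paris~\cite{GMP}. An invariant of knots has to be constant on conjugacy classes
and has to be defined on knots that are not braids, so these theorems do not
apply to closures. Fiedler~\cite{Fiedler} studies finite type invariants of
closed braids in the solid torus and their refinements. On the negative side,
Eisermann~\cite{Eis} found knots in $S^2\times S^1$ with the same rational
Vassiliev invariants. We know of no earlier completeness theorem for closed
braids in a closed $3$-manifold.

In this paper we show that certain Vassiliev invariants determine a completion of
the link group, and that this completion determines a hyperbolic closed braid.
For the full profinite completion of a hyperbolic $3$-manifold group, rigidity
was recently proved by Xu~\cite{Xu}; see also Hou~\cite{Hou}. Our completion is a
quotient of the profinite one, so those results do not apply. From them we take
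the general plan: first find a closed curve on a fiber that is sent to a closed
curve, and then deduce that the isomorphism comes from a homeomorphism. Comparing
periodic orbits through their images in finite groups goes back to
Liu~\cite{Liu}.

The new step is the way in which the curve is found. The counts of periodic
orbits are traces of positive words in two matrices. We invert one of the
matrices over a skew field and obtain equalities of traces for words of total
degree zero. These traces count closed curves on the fiber. To make sense of them
we adapt an expansion theorem of Kielak~\cite{Kielak}.

\subsection{Construction of the invariants}
Fix a prime $p$ and put $\Phi=\pi_1(M)$.

\begin{defin}[Vassiliev invariants]
Let $v$ be an invariant of links in $M$ with values in an Abelian group. It is a
\emph{Vassiliev invariant} if for some $d$ the following holds: for every
singular link with $d$ transverse double points, the alternating sum of the
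values of $v$ on its $2^d$ resolutions is zero.
\end{defin}

\begin{defin}[of the invariants $I_{\mathcal Q}$]
A \emph{$p$-datum} $\mathcal Q=(Q,P,\mu,X)$ consists of a finite group $Q$, a
normal $p$-subgroup $P$, an epimorphism $\mu:\Phi\to Q/P$, and a subset
$X\subset P$ invariant under conjugation by $Q$. For any link $L\subset M$, let
$I_{\mathcal Q}(L)$ be the number of homomorphisms $\pi_1(M\setminus L)\to Q$
that lift $\mu$ and send all positively oriented meridians into $X$.
\end{defin}

This number does not depend on the base point. Integer counts of homomorphisms
are usually not of finite order~\cite{Alt}, but these counts are of finite order
$p$-adically.

\begin{thm}\label{finite}
For every $p$-datum $\mathcal Q$ and every $k$, the residue of $I_{\mathcal Q}$
modulo $p^k$ is a Vassiliev invariant of links in $M$.
\end{thm}

Theorem~\ref{finite} is proved in Section~\ref{pfinite}.

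A link in $F\times S^1$ \emph{fills} $F$ if the projections of its components to
$F$ are not null-homotopic and the closed geodesics homotopic to them cut $F$
into discs. This property depends only on the homotopy class of the link.

\begin{thm}\label{main}
Let $L\subset M$ be a hyperbolic closed braid. Assume that either
\begin{description}
\item[a] $M$ is not a Seifert manifold; or
\item[b] $M=F\times S^1$ with the product fibration, and $L$ fills $F$.
\end{description}
Let $L'\subset M$ be any closed braid that is not isotopic to $L$. Then
$I_{\mathcal Q}(L)\ne I_{\mathcal Q}(L')$ for some $p$-datum $\mathcal Q$.
Consequently $L$ and $L'$ are distinguished by a Vassiliev invariant with values
in $\Z/p^k$ for some $k$.
\end{thm}

Theorem~\ref{main} is proved in Section~\ref{pmain}. In many homotopy classes
hyperbolicity is automatic.

\begin{cor}\label{classes}
Let $\alpha$ be a free homotopy class of loops in $M$ that is not a proper power.
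Assume that $M$ is hyperbolic, or that $M=F\times S^1$ with the product fibration
and $\alpha$ fills $F$. Then two closed braids that are knots in the class
$\alpha$ are isotopic if and only if all their Vassiliev invariants coincide.
\end{cor}

Corollary~\ref{classes} is proved in Section~\ref{pclasses}.

\begin{rem}
Both links are assumed to be closed braids, so we say nothing about local
knotting. We do not treat the case in which neither link is hyperbolic, nor links
in $F\times S^1$ that do not fill $F$. We also do not claim that rational
invariants suffice.
\end{rem}

\section{Proofs}

\subsection{Proof of Theorem~\ref{finite}}\label{pfinite}
Present $M$ as the result of integral surgery on an $m$-component link
$J\subset S^3$. Let $L$ be a singular link with $d$ double points, disjoint from
$J$. By Alexander's theorem for singular links~\cite{Birman}, $J\cup L$ is the
closure of a singular braid, say on $s$ strands. After stabilizations the
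blackboard framing of $J$ is the surgery framing.

To each strand we assign a $Q$-set of colours and a map $\varepsilon$ from this
set to $Q$, equivariant for conjugation on $Q$. For a strand of $L$ the set is
$X$, and $\varepsilon$ is the inclusion. For a strand of $J$ the set is
$Q\times Q$, with $g(a,q)=(a,gq)$ and $\varepsilon(a,q)=qaq^{-1}$. Let $W_i$ be
the free $\Z$-module on the colours of the $i$-th strand, and put
$W=W_1\otimes\dots\otimes W_s$. A positive crossing acts by
$R(x\otimes y)=\varepsilon(x)y\otimes x$, and a negative crossing by $R^{-1}$.

Fix a resolution of $L$. A basis element fixed by the braid defines a
homomorphism to $Q$ through the Wirtinger presentation. The coordinate $q$ on a
component of $J$ returns to its initial value exactly when the longitude is sent
to $1$. Thus every homomorphism from the group of the resolved link in $M$, with
meridians sent into $X$, comes from exactly $|Q|^m$ fixed basis elements. Let
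$\pi$ be the projection onto the span of the basis elements whose
$\varepsilon$-values modulo $P$ agree with $\mu$ on the top Wirtinger generators.
It does not depend on the resolution. Let $T$ be the composition of $\pi$ with
the operator of the braid, in which $R-R^{-1}$ is placed at every double point.
Then $\tr T$ is $|Q|^m$ times the alternating sum of the values of
$I_{\mathcal Q}$.

Let $\mathfrak m\subset\Z[P]$ be the ideal generated by $p$ and the elements
$g-1$. Since $P$ is a $p$-group, $\mathfrak m^e\subset p\Z[P]$ for some $e$.
Filter $W_i$ by the submodules $\mathfrak m^jW_i$, filter $\Z[Q]$ by the
two-sided ideals $\mathfrak m^j\Z[Q]$, and give tensor products the total
filtration. Let $P$ act on $W_i\otimes\Z[Q]$ diagonally, by conjugation on the
second factor. The identity
\[
gx\otimes gug^{-1}-x\otimes u=(g-1)x\otimes gug^{-1}
+x\otimes\bigl((g-1)u-u(g-1)\bigr)g^{-1}
\]
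shows that $\mathfrak m$ raises the filtration by one. Hence a $P$-equivariant
map $W_i\to W_i\otimes\Z[Q]$ with image in the $j$-th term of the filtration
raises the filtration by $j$.

It follows that $x\mapsto x\otimes\varepsilon(x)^{\pm1}$ preserves the
filtration. For a strand of $L$ the map
$x\mapsto x\otimes(\varepsilon(x)^{\pm1}-1)$ raises it by one, because
$X\subset P$. So every crossing preserves the filtration of $W$, and at a double
point of $L$ the operator $R-R^{-1}$ raises it by one. The projection $\pi$ is a
tensor product of $P$-equivariant maps, so it preserves the filtration too.

Therefore $T^nW\subset p^{\lfloor nd/e\rfloor-s}W$ for all large $n$. Every
eigenvalue of $T$, and hence $\tr T$, has $p$-adic valuation at least $d/e$. This
bound does not involve $s$. So the alternating sum is divisible by $p^k$ once $d$
is large enough, independently of $L$. \qed

\subsection{Proof of Theorem~\ref{main}}\label{pmain}
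Let $N$ be the exterior of a closed braid $L$, and let $\Sigma\subset N$ be the
fiber. Put
\[
\Gamma=\pi_1(N),\qquad \Pi=\pi_1(\Sigma),\qquad K=\ker(\Gamma\to\Phi)\subset\Pi .
\]
The groups $\Pi$ and $K$ are free. We write $t$ for the homomorphism $\Phi\to\Z$
given by the fibration, and for the homomorphisms it induces on $\Gamma$ and on
completions. Choose $\tau\in\Gamma$ with $t(\tau)=1$. Primes denote the same
objects for $L'$, a hat denotes profinite completion, and a bar denotes closure.

Let $G$ be the inverse limit of the finite quotients of $\Gamma$ in which the
image of $K$ is a $p$-group. Then $\ov K$ is a pro-$p$ group,
$G/\ov K=\wh\Phi$, and $\ov\Pi=\ker(t:G\to\wh\Z)$. Give $\Pi$ the topology
induced from $G$.

\emph{If $\Pi_1$ is open in $\Pi$, then so is $\Pi_1^p[\Pi_1,\Pi_1]$.} Indeed, we
may assume that $\Pi_1$ is normal in $\Gamma$. The quotient of $\Gamma$ by
$\Pi_1^p[\Pi_1,\Pi_1]$ is finite-by-cyclic, so a finite quotient of it is
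injective on the image of $\Pi$; and the image of $K$ there is a $p$-group.

Consequently $\Gamma$ embeds in $G$, and the maximal pro-$p$ quotient of
$\ov{\Pi}_1$ is the pro-$p$ completion of $\Pi_1$. Also every extension of
$\ov\Pi_1$ by $\Z/p$ splits. So $\ov\Pi$ has $p$-cohomological dimension one, and
$\ov K$ is a free pro-$p$ group.

We use the following property of $\Phi$. Fundamental groups of compact orientable
$3$-manifolds are hereditarily conjugacy separable~\cite{HWZ}. By
\cite[Proposition 3.2]{Min} this gives:
\begin{equation}\label{HCS}
\parbox{.82\textwidth}{elements of $\Phi$ that are conjugate in $\wh\Phi$ are
conjugate in $\Phi$, and the centralizer of $w\in\Phi$ in $\wh\Phi$ is the
closure of its centralizer in $\Phi$.}
\end{equation}

Let $L$ and $L'$ be as in the Theorem, except that we now suppose
$I_{\mathcal Q}(L)=I_{\mathcal Q}(L')$ for all $p$-data. We have to show that
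they are isotopic. This follows from three Propositions, proved in
Sections~\ref{piso}, \ref{pcurve} and~\ref{preal}.

\begin{prop}\label{iso}
There is an isomorphism $x:G\to G'$ that induces the identity of $\wh\Phi$ and
maps the set of conjugates of meridians of $L$ onto the set of conjugates of
meridians of $L'$.
\end{prop}

\begin{prop}\label{curve}
There are $c\in\Pi$ and $c'\in\Pi'$ such that $x(c)$ is conjugate to $c'$ in $G'$
and the image of $c$ in $\Phi$ is nontrivial.
\end{prop}

\begin{prop}\label{real}
The composition of $x$ with a suitable inner automorphism of $G'$ maps $\Gamma$
onto $\Gamma'$, and its restriction to $\Pi$ is induced by a homeomorphism
$\Sigma\to\Sigma'$.
\end{prop}

The homeomorphism of Proposition~\ref{real} conjugates the two monodromies up to
isotopy. It therefore gives a fiber-preserving homeomorphism
$h:(M,L)\to(M,L')$ that preserves $t$, and hence the orientations of the links.
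The automorphism $h_*$ of $\Phi$ is conjugation by an element of $\wh\Phi$. By
\eqref{HCS} it preserves every conjugacy class.

An automorphism with this property of a torsion-free acylindrically hyperbolic
group is inner~\cite{AMS}. In case (a) the group $\Phi$ is of this kind: it is
word hyperbolic, or it acts acylindrically on the tree of the torus
decomposition~\cite{WZ}. In case (b) the automorphism $h_*$ fixes the center, and
we apply the same result to $\pi_1(F)$. Thus $h$ is homotopic to the identity.
Since $M$ is Haken, $h$ is isotopic to the identity~\cite{Wald}, and $L$ is
isotopic to $L'$.

The last assertion of the Theorem follows from Theorem~\ref{finite}, because
distinct integers are distinct modulo some $p^k$. \qed

\subsection{Proof of Proposition~\ref{iso}}\label{piso}
Let $Q$ be a finite continuous quotient of $G$, let $P$ be the image of $K$, and
let $X$ be the set of images of all the meridians of $L$. With the induced map
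$\mu$ this is a $p$-datum. Every subgroup $Q_0\le Q$ with $Q_0P=Q$ gives a
$p$-datum $(Q_0,P\cap Q_0,\mu,X\cap Q_0)$.

By inclusion and exclusion, the number of \emph{surjective} homomorphisms counted
by $I_{\mathcal Q}$ is the same for $L$ and $L'$. It is positive for $L$. As $Q$
varies, the sets of these surjections for $L'$ form an inverse system of nonempty
finite sets. A point of the limit is an epimorphism $G'\to G$ over the identity
of $\wh\Phi$ that sends meridians to conjugates of meridians.

By symmetry there is such an epimorphism $x:G\to G'$. Finitely generated
profinite groups are Hopfian, so both maps are isomorphisms. They induce
injections, in both directions, between the two finite sets of conjugacy classes
of meridians. These injections are therefore bijections. \qed

\subsection{Proof of Proposition~\ref{curve}}\label{pcurve}
In this section we identify $G'$ with $G$ by means of $x$. Thus $\Gamma$ and
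$\Gamma'$ are two dense subgroups of $G$, with the same image $\Phi$ in
$\wh\Phi$.

\begin{emf}\label{orbits}{\bf Periodic orbits.}
Put the monodromy of $N$ in Thurston normal form, and choose Markov partitions by
small rectangles on its pseudo-Anosov pieces. We get a finite directed graph $\G$
drawn in $N$. Its vertices are the rectangles, and its edges record the passages
of the image of one rectangle across another. Each edge has $t$-length one, and
has a sign that says whether the chosen orientations of the unstable direction
agree. The sign of a path is the product of the signs of its edges. All paths
below are directed.

Let $R_m$ be the Reidemeister trace of the $m$-th power of the monodromy, viewed
as an integer combination of conjugacy classes of $\Gamma$ on which $t=m$. We use
the following standard facts \cite{FLP,Fried,Jiang,JG}.
\begin{enumerate}
\item[(N1)] In the universal cover of $N$, different paths of the lifted graph
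never have the same pair of endpoints.
\item[(N2)] There is a finite set of \emph{exceptional} elements of $\Gamma$ such
that, for every $m$,
$R_m=-\sum_\gamma \operatorname{sign}(\gamma)[\gamma]$ modulo classes of their
powers. Here $\gamma$ runs over the based closed paths of length $m$ in $\G$. The
exceptional elements come from the periodic pieces, the boundary and reducing
curves, the singular orbits, and the periodic points on the sides of rectangles.
\item[(N3)] If $N$ is hyperbolic, then in every connected finite cover $N_1$ the
lifted graph is strongly connected and its closed paths span $H_1(N_1;\Q)$.
\item[(N4)] For a finite-dimensional representation $\rho$ of $\Gamma$, the
number $\tr\rho(R_m)$ is the Lefschetz number of $\tau^m$ on $H_*(\Pi;\rho)$.
\end{enumerate}

Let $\rho$ be a representation over $\ov\Q_p$ of a finite continuous quotient of
$G$, and let $\Pi_1$ be its kernel on $\Pi$. Then $H_*(\Pi;\rho)$ is computed from
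$H_1(\Pi_1;\Z_p)$, which is the maximal Abelian pro-$p$ quotient of $\ov\Pi_1$.
The element $\tau^{-1}\tau'$ lies in $\ov\Pi$, and so acts trivially on
$H_*(\Pi;\rho)$. Thus (N4) gives $\tr\rho(R_m)=\tr\rho(R'_m)$. Finitely many
distinct conjugacy classes of a profinite group remain distinct in some finite
quotient. Hence
\begin{equation}\label{lef}
R_m=R_m'\quad\text{as combinations of conjugacy classes of }G .
\end{equation}
\end{emf}

\begin{emf}\label{subgroup}{\bf A free subgroup of $\Phi$.}
Let $C$ be the center of $\Phi$. It is trivial in case (a), and is generated by
the class $f$ of the circle factor in case (b). We first choose
\begin{itemize}
\item a normal subgroup $\Phi_1\supset C$ of finite index in $\Phi$;
\item an epimorphism $r$ from $\Phi_1/C$ to a free group or a surface group $\Psi$;
\item a homomorphism $\omega:\Phi_1/C\to\R$;
\item a union $\G^0$ of closed paths in the $\Phi_1$-cover $\G_1$ of $\G\sqcup\G'$.
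\end{itemize}
They will have the following properties.
\begin{enumerate}
\item[(i)] A closed path of $\G_1$ lies in $\G^0$ if and only if the value of
$\omega$ on it equals its length.
\item[(ii)] Some vertex of $\G^0$ carries two closed paths $a_0,b_0$ of $\G^0$
whose images in $H_1(\Psi;\Q)$ are linearly independent.
\item[(iii)] Every element of $\Phi_1$ conjugate to a nonzero power of a
component of $L$ is nonzero in $H_1(\Phi_1/C;\Q)$.
\end{enumerate}

In case (a) put $\omega=t$, and let $\G^0$ be the union of all closed paths. Then
(i) and (iii) are clear, and (ii) follows from (N3) whenever $\Psi$ is free of
rank at least two. If $M$ is hyperbolic, such $\Phi_1$ and $r$ exist
by~\cite{Agol}.

If $M$ is not hyperbolic, its monodromy has a nonempty canonical reduction
system. By subgroup separability~\cite{Scott}, there is a finite cover of $F$ in
which every complementary piece of the lifted system has at least three boundary
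curves. Take a finite regular cover of $M$ over which this cover is realized and
the monodromy preserves all pieces and curves. Let $r$ be the map to the
fundamental group of the dual graph of its torus decomposition.

In case (b) take $\Phi_1=\pi_1(F_1)\times C$, where $F_1\to F$ is a regular cover
of degree $n$, and put $\Psi=\pi_1(F_1)$. By~\cite{Scott} we can choose $F_1$ so
that (iii) holds. We can also arrange that every closed path of $\G_1$ that is
essential in $F_1$ has length greater than the number $v$ of vertices of
$\G\sqcup\G'$.

Consider the convex hull in $H_1(F_1;\R)$ of the classes of closed paths divided
by their lengths. It is a polytope, of full dimension by (N3). Some facet of it
has an equation $\omega=1$ with $\omega\le1$ on the polytope. Let $\G^0$ be the
union of the closed paths that lie over this facet. Since
$\text{length}-\omega$ is nonnegative on all closed paths, (i) holds. The closed
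paths of $\G^0$ span $H_1(F_1;\R)$, which has dimension greater than $2n$. Every
component of $\G^0$ has more than $v$ vertices, so there are fewer than $n$
components. One of them therefore spans a subspace of dimension at least two,
which gives (ii).

In both cases we regard $a_0,b_0$ as elements of $\Phi_1$. The elements of
$\Phi_1$ that are conjugate to powers of components of $L$, or to powers of
images of exceptional elements of $\Gamma$ or $\Gamma'$, lie on finitely many
lines in $H_1(\Phi_1/C;\Q)$. Choose $i,j>0$ so that $a_0^ib_0^j$ lies on none of
these lines. Put
\[
a=(a_0^ib_0^j)^{2\nu},\qquad b=(b_0^ja_0^i)^{2\nu},\qquad
U=\gen{a,b},\qquad V=U\times C .
\]
The positive integer $\nu$ is arbitrary in case (a). In case (b) it is chosen in
the proof of Proposition~\ref{proj}.

The elements $r(a)$ and $r(b)$ do not commute, so they freely generate a subgroup
of $\Psi$. Since $\Psi$ is subgroup separable, the closure of $V$ in $\wh\Phi$ is
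$\wh U\times\wh C$, and it meets $\Phi$ in $V$. If $M$ has a nontrivial torus
decomposition, then $U$ acts freely on its tree, because $r$ kills vertex
stabilizers.

A \emph{positive word} is a nonempty word in $a$ and $b$ without inverses. The
centralizer of a positive word $w$ in $\Phi$ is Abelian and contains $\gen wC$
with finite index. Since $a$ and $b$ are homologous, no positive word is
conjugate to the image of a power of an exceptional element. For the same reason,
and by (iii), there is a homomorphism $\eta:\Phi_1\to\Z$ that vanishes on $V$ and
is nonzero on every element of $\Phi_1$ conjugate to a nonzero power of a
component of $L$.

Let $E\subset G$ be the preimage of $\ov V$.
\end{emf}

\begin{prop}\label{proj}
The group $E$ has $p$-cohomological dimension at most one. In particular, the
maximal Abelian pro-$p$ quotient of every open subgroup of $E$ is torsion-free.
\end{prop}

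\begin{proof}
Cohomology is taken with coefficients in $\Fp$. Call the components of the
preimage of $L$ in the universal cover $\wt M$ \emph{lines}. If $k_i\in\Phi$ are
the classes of the components of $L$, the set of lines is
$\bigsqcup\Phi/\gen{k_i}$. Put
$\mathcal Z=\bigsqcup\wh\Phi/\ov{\gen{k_i}}$. This is the inverse limit of the
sets of punctures of the covers $\Sigma_1\to\Sigma$ induced by finite covers
$F'\to F$. For each such cover there is an exact sequence
\[
0\to H^1(F')\to H^1(\Sigma_1)\to\Fp^{\,\text{punctures}}\to H^2(F').
\]
The outer terms die in the direct limit. So $H^1(\ov K)$ is the module of locally
constant functions on $\mathcal Z$.

The continuous extension of $\eta$ vanishes on $\ov V$ and is injective on the
stabilizer in $\wh\Phi_1$ of each point of $\mathcal Z$. Hence $\ov V$ acts
freely on $\mathcal Z$, and $H^1(\ov K)$ is acyclic for every closed subgroup of
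$\ov V$.

Let $V_p$ be a Sylow $p$-subgroup of $\ov V$. Its preimage $E_p$ is a Sylow
$p$-subgroup of $E$, and it suffices to show that $H^2(E_p)=0$. Since
$H^2(\ov K)=0$, the Hochschild--Serre spectral sequence identifies $H^2(E_p)$
with the cokernel of the transgression $H^1(\ov K)^{V_p}\to H^2(V_p)$. In case
(a) the group $V_p$ is free pro-$p$, and we are done.

In case (b), $V_p$ is an intersection of closures of groups
$V_1=U_1\times\gen{f^q}$, with $U_1$ of finite index in $U$. It suffices to show
that the transgression to $H^2(\ov V_1)=H^2(V_1)\cong H^1(U_1)$ is onto. The
transgression of an invariant function $\chi$ is, up to sign, Poincar\'e dual in
$\wt M/V_1$ to the sum of the images of the lines, weighted by $\chi$. Only
finitely many of these images meet a compact core.

Distinct $V_1$-orbits of lines lie in distinct $\ov V_1$-orbits. Indeed, suppose
that $u\in\ov V_1$ takes a line $\ell$ to a line. Then $u=\gamma k^z$, where
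$\gamma\in\Phi_1$, $z\in\wh\Z$, and $k$ generates the stabilizer of $\ell$ in
$\Phi_1$. Applying $\eta$ shows that $z\in\Z$, so $u\in\Phi\cap\ov V_1=V_1$. Thus
$\chi$ can be prescribed arbitrarily on any finite set of $V_1$-orbits of lines.

The image of a line meets the torus spanned by $u\in U_1$ and $f^q$ as its
projection to $\wt F/U_1$ meets $u$. So it remains to see that the geodesics in
$\wt F$ corresponding to the lines span $H^1(U_1)$. Put $a_1=a_0^ib_0^j$ and
$b_1=b_0^ja_0^i$. Since $L$ fills $F$, the axes of $a_1$ and $b_1$ are crossed by
such geodesics $\ell_a$ and $\ell_b$. Choose $\nu$ so large that the four
geodesics $a_1^{\pm\nu}\ell_a$ and $b_1^{\pm\nu}\ell_b$ bound a Schottky
fundamental domain for $U$. Their $U$-translates are dual to the edges of the
Cayley tree of $U$. So they span $H^1(U_1)$ for every $U_1$.
\end{proof}

\begin{emf}\label{matrices}{\bf Two pairs of matrices.}
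Lift $\G$ and $\G'$ to $\wt M/C$. By (i), the vertices over $\G^0$ have a
real-valued \emph{level} that increases by one along every edge over $\G^0$, and
increases by $\omega(\gamma)$ under $\gamma\in\Phi_1/C$. In case (a) we take the
level to be given by the fibration. Let $y_0$ be the lift of the vertex in (ii)
for which our closed paths lift to paths from $y_0$ to $ay_0$ and $by_0$. We
normalize its level to be zero.

Let $w=w_1\cdots w_k$ be a positive word, with prefixes $p_i=w_1\cdots w_i$. A
\emph{$w$-path} is a bi-infinite path in $\wt M/C$ that $w$ shifts by $t(w)$
edges. Since $\omega(w)=t(w)$, every $w$-path lies over $\G^0$. Concatenating the
chosen paths for $a$ and $b$ gives a $w$-path $\sigma_0$ through the points
$p_iy_0$.

We claim that \emph{every $w$-path $\sigma$ stays within a distance from
$\sigma_0$ that is bounded independently of $w$ and $\sigma$.} The level is a
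coarsely Lipschitz function, so all $w$-paths are uniform quasi-geodesics. If
$\Phi/C$ is word hyperbolic, the claim follows.

Otherwise $M$ has a nontrivial torus decomposition. By~\cite{WZ} there is
$\kappa$ such that no nontrivial element of $\Phi$ fixes two edges of the tree
that are $\kappa$ steps apart. Number consecutively the edges on the axis of $w$.
Let $s_j$ and $s^0_j$ be the levels at which $\sigma$ and $\sigma_0$ first cross
the plane dual to the $j$-th edge. As $U$ acts freely on the tree, we have
$s^0_{j+\kappa}-s^0_j\le B$ with $B$ independent of $w$.

Call $j$ \emph{good} if $s_{j+\kappa}-s_j\le2B$. Good indices exist and recur
periodically, since the two sequences have the same mean growth. For good $j$,
each of the two paths has a piece of bounded length that crosses the planes $j$
and $j+\kappa$. Up to the action of $\Phi$ there are finitely many such pieces
with a choice of two crossed planes, and our pair of planes has trivial
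stabilizer. So the two pieces are a bounded distance apart. In particular
$s_j-s_j^0$ is bounded on good indices. Between consecutive good indices, $s_j$
grows by more than $2B$ in every $\kappa$ steps and $s_j^0$ by at most $B$. So
the gaps between good indices are bounded, and the claim follows.

By the claim there is a finite set $Y$ of vertices over $\G$, with levels in
$[0,1)$, such that every $w$-path over $\G$ meets every set $p_iY$. It then meets
each of them exactly once. Choose $Y'$ in the same way for $\G'$, and arrange
that $y_0\in Y\sqcup Y'$.

For each $y\in Y$ choose a lift $\wt y$ to the universal cover of $N$, with all
these lifts lying over one fiber of $\wt M$. A path of length $t(a)$ from
$y\in Y$ to $ay_1$, where $y_1\in Y$, lifts to a path from $\wt y$ to
$g\wt y_1$. Its \emph{label} $g\in\Gamma$ maps to $a\in\Phi$. Let $\ba$ be the
$Y\times Y$ matrix whose $(y,y_1)$ entry is the sum of the labels of these paths,
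taken with their signs. Define $\bb$ similarly, and define $\ba',\bb'$ using
$\G'$. Then $\tr w(\ba,\bb)$ is the signed sum of the labels of all $w$-paths
over $\G$; these labels lie over $w$ and are defined up to conjugation in $E$.

We show that for every positive word $w$
\begin{equation}\label{traces}
\tr w(\ba,\bb)=\tr w(\ba',\bb')\quad
\text{as combinations of conjugacy classes of }E .
\end{equation}
Let $Z$ be the centralizer of $w$ in $\Phi$. If the image of $g\in G$ in
$\wh\Phi$ is conjugate to $w$, choose a conjugate $g_1$ of $g$ over $w$ and put
\[
S(g)=\sum_{z\in Z/\gen wC}[\wt z g_1\wt z^{-1}]_E ,
\]
where $\wt z\in G$ is a lift of $z$. Otherwise put $S(g)=0$. By \eqref{HCS}, two
choices of $g_1$ differ by conjugation by an element over
$\ov Z=Z\cdot\ov{\gen wC}$. So $S$ is a class function on $G$.

Apply $S$ to \eqref{lef} with $m=t(w)$. By \eqref{HCS}, only classes whose image
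is conjugate to $w$ in $\Phi$ contribute, and these are not exceptional. The
based closed paths of $\G$ with such an image correspond to the $Z$-orbits of
pairs consisting of a $w$-invariant path in $\wt M$ and a vertex on it. The sum
in $S$ replaces the $Z$-orbits by the $\gen wC$-orbits. There are exactly $m$ of
the latter for every $w$-path in $\wt M/C$. Hence
$S(R_m)=-m\tr w(\ba,\bb)$, and \eqref{traces} follows.

The rest of Section~\ref{pcurve} is symmetric in $L$ and $L'$, so we may assume
that $y_0\in Y$. By (N1) no cancellation occurs in the entries of $w(\ba,\bb)$,
and $\sigma_0$ contributes to the $(y_0,y_0)$ entry. Thus
\begin{equation}\label{nonzero}
w(\ba,\bb)\ne0\quad\text{for every positive word }w .
\end{equation}
\end{emf}

\begin{emf}\label{skew}{\bf A skew field.}
The group ring of the free group $K$ lies in the Linnell skew field $\D(K)$
\cite{Linnell}; see also \cite[Section 2]{Kielak}. We use the following
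properties. Automorphisms of $K$ extend to $\D(K)$. Each subgroup $H\le K$
generates a skew subfield $\D(H)$. If $H^0$ is normal in $H$ and $H/H^0$ is
torsion-free Abelian, then $\D(H)$ is the Ore localization of the crossed product
$\D(H^0)*(H/H^0)$. Hence an order on $H/H^0$ expands every element of $\D(H)$ as
a series $\sum r_\alpha g_\alpha$. Here $r_\alpha\in\D(H^0)$, the $g_\alpha$
represent distinct cosets, and the set of these cosets is well ordered.

Choose open normal subgroups $E=E_0\supset E_1\supset\cdots$ of $E$ with trivial
intersection so that, for each $j$, either $E_j/E_{j+1}$ is an elementary Abelian
$p$-group or $E_j\cap\ov K=E_{j+1}\cap\ov K$. This is possible: to get from $E_j$
into a given open normal subgroup $O$, first intersect with $\ov KO$, and then
descend along the Frattini series of the resulting $p$-group modulo $O$.

Let $\lambda_j:E_j\to A_j$ be the maximal Abelian pro-$p$ quotient. By
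Proposition~\ref{proj} the group $A_j$ is torsion-free. So it can be ordered as
an abstract group; no continuity is required of the order. Put
\[
H_j=\Gamma\cap E_j,\qquad K_j=K\cap E_j,\qquad K_j^0=K_j\cap\ker\lambda_j .
\]
Then $H_j$ is dense in $E_j$, we have $K_j^0\subset K_{j+1}$, and
$\bigcap K_j=1$.

Given $d$ and orders on $A_0,\dots,A_{d-1}$, order
$A=A_0\times\dots\times A_{d-1}$ lexicographically, and put
$\lambda=(\lambda_0,\dots,\lambda_{d-1}):E_d\to A$. Let $\mathcal N$ be the ring
of formal rational combinations of elements of $H_d$ on whose support $\lambda$
has finite fibers and well-ordered image. The action of $H_0$ on $H_0/H_d$ gives
the usual monomial representation of $\Q[H_0]$ by matrices over
$\Q[H_d]\subset\mathcal N$.
\end{emf}

The next Proposition is a variant of the expansion theorem of~\cite{Kielak}; the
use of orders in place of real characters is as in~\cite{OS}. We need the
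expansions to be governed by the $\lambda_j$, which are class functions on
subgroups of $G$.

\begin{prop}\label{expand}
Let $\mathcal S$ be a finite subset of the crossed product $\D(K)*V$ generated by
$\D(K)$ and $H_0$. For all large $d$ and all choices of orders, the monomial
representation extends to a homomorphism $\theta$ from a subring containing
$\Q[H_0]$ and $\mathcal S$ to the ring of matrices over $\mathcal N$. If
$r\in\D(K)$, $g\in H_0$ and $rg$ is in this subring, then the diagonal entries of
$\theta(rg)$ are supported on conjugates of elements of $Kg$.
\end{prop}

\begin{proof}
For $j\le d$ define $\mathcal R_j^d\subset\D(K_j)$ by descending induction. Put
$\mathcal R_d^d=\Q[K_d]$. For $j<d$, let $\mathcal R_j^d$ consist of the elements
such that, for \emph{every} order on $A_j$, all coefficients
$r_\alpha\in\D(K_j^0)$ of their expansion lie in $\mathcal R_{j+1}^d$. By
induction these sets are rings, they are invariant under conjugation by $H_0$,
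and $\Q[K_j]\subset\mathcal R_j^d\subset\mathcal R_j^{d+1}$.

We claim that the inverse of a nonzero $r\in\mathcal R_j^d$ lies in
$\mathcal R_j^{d'}$ for some $d'$. Write $r$ as a quotient of two elements of
$\D(K_j^0)*(K_j/K_j^0)$. For any order, the leading term of $r$ is the quotient
of one of their terms by another. So only finitely many leading terms $r_0g$
occur as the order varies. Expand $r^{-1}$ as a geometric series. Each of its
coefficients is a finite sum of products of elements of $K_j$, of $r_0^{-1}$, and
of coefficients of $r$. Thus the claim for $r$ follows from the claim for
finitely many elements $r_0\in\mathcal R_{j+1}^d$.

This reduces the claim to $r\in\Q[K_d]$. For such $r$ the same reduction replaces
$r$ by translates of partial sums of $r$ that lie in $\Q[K_{d+1}]$, then by
translates of partial sums that lie in $\Q[K_{d+2}]$, and so on. Since
$\bigcap K_j=1$, after finitely many steps only monomials remain. The claim is
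proved. It shows that $\bigcup_d\mathcal R_0^d$ is a skew field containing
$\Q[K]$, and so equals $\D(K)$. Therefore $\mathcal S\subset\mathcal R_0^d*V$ for
large $d$.

Fix $d$ and the orders. Let $\mathcal N_j$ be defined like $\mathcal N$, using
only $\lambda_j,\dots,\lambda_{d-1}$. We construct homomorphisms $\theta_j$ from
$\mathcal R_j^d*(H_j/K_j)$ to matrices over $\mathcal N_j$ that extend the
monomial representation on $H_j/H_d$. They have the following property. If
$B\le K_j$ is normal in $H_0$, and $r\in\D(B)\cap\mathcal R_j^d$ and $g\in H_j$,
then the entry of $\theta_j(rg)$ indexed by coset representatives $u,u'$ is
supported in $u^{-1}Bgu'$.

Let $\theta_d$ be the identity. Suppose that $\theta_{j+1}$ is constructed.
Induction from $H_{j+1}$ to $H_j$ gives a matrix representation of
$\mathcal R_{j+1}^d*(H_j/K_{j+1})$ over $\mathcal N_{j+1}$. Expand an element of
$\mathcal R_j^d*(H_j/K_j)$ with respect to the order on $A_j$. The result is a
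series of terms $rg$, with $r\in\D(K_j^0)\cap\mathcal R_{j+1}^d$ and $g\in H_j$.
The values $\lambda_j(g)$ form a well-ordered set, and each is taken finitely
often. Apply the induced representation to every term. By the support property
with $B=K_j^0$, the function $\lambda_j$ is constant on the support of each
entry, with value $\lambda_j(g)-\lambda_j(u)+\lambda_j(u')$. So the sum is a
matrix over $\mathcal N_j$, and this defines a homomorphism $\theta_j$.

The support property persists, because the expansion of an element of $\D(B)$ has
coefficients in $\D(B\cap K_j^0)$ and group elements in $B$. Finally put
$\theta=\theta_0$.
\end{proof}

\begin{emf}{\bf Words of degree zero.}
Recall that the \emph{Drazin inverse} of a square matrix $\bc$ over a ring is a
matrix $\bc^-$ that commutes with $\bc$ and satisfies $\bc^-\bc\,\bc^-=\bc^-$ and
$\bc^-\bc^{n+1}=\bc^n$ for large $n$. It is unique if it exists, and it is
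preserved by ring homomorphisms. Over a field it exists and is a polynomial in
$\bc$.

Suppose that the entries of $\bc$ lie in $\Q[K]g$ for some $g\in H_0$. Then
$v\mapsto\bc vg^{-1}$ is a semilinear operator on a finite-dimensional vector
space over $\D(K)$. Its Fitting decomposition into a nilpotent and a bijective
part gives a Drazin inverse with entries in $\D(K)g^{-1}$. Let $n$ be at least
the size of our matrices. We apply this to $\ba$, to $\bc=\ba^n\bb$, and, using
$K'$, to $\ba'$.

Choose $d$ so large that Proposition~\ref{expand} applies to the entries of
$\ba^-$ and $\bc^-$, and that its analogue for $\Gamma'$ applies to the entries
of $\ba'^-$. Use the same groups $E_j$ and the same orders for both links. We
obtain homomorphisms $\theta$ and $\theta'$.

Let $\rho$ be a complex representation of a finite continuous quotient of $E_d$.
Substitute $\rho(g)s^{\lambda(g)}$ for each $g$ in $\theta$ and in $\theta'$. We
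obtain representations by finite matrices over the field $\C((s^A))$ of
generalized power series; denote the traces in them by $\tr_\rho$. On group
elements both are restrictions of the representation of $E$ induced from
$\rho\otimes s^\lambda$. So \eqref{traces} gives
$\tr_\rho w(\ba,\bb)=\tr_\rho w(\ba',\bb')$ for all positive words.

The Drazin inverse of the direct sum of the images of $\ba$ and $\ba'$ is a
polynomial in this direct sum. So the images of $\ba^-$ and $\ba'^-$ are given by
one and the same polynomial in the images of $\ba$ and $\ba'$. It follows that
\begin{equation}\label{alltraces}
\tr_\rho W(\ba,\ba^-,\bb)=\tr_\rho W(\ba',\ba'^-,\bb')
\end{equation}
for every $\rho$ and every word $W$ that contains $\bb$.

Give $\ba,\ba^-,\bb$ the degrees $t(a),-t(a),t(b)$. We show that
\eqref{alltraces} is nonzero for some $\rho$ and some word $W$ of degree zero
that contains $\bb$. By \eqref{nonzero} we have $\bc^n\ne0$. Choose $\rho$ so
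that the image of $\bc^n$ is nonzero; the regular representation of a large
enough finite quotient will do. Since $\bc^n=(\bc^-)^k\bc^{n+k}$ for all $k$, the
image of $\bc$ is not nilpotent.

We now work with the images of our matrices, and restrict to the range of the
idempotent $\mathbf e=\ba\ba^-$. There $\ba$ is invertible, with inverse $\ba^-$.
Put $\bb_0=\mathbf e\bb\mathbf e$. Since $\bc^{k+1}=(\ba^n\bb_0)^k\bc$, the
operator $\ba^n\bb_0$ is not nilpotent. Let $\mathcal I$ be the span of the words
of degree zero in $\ba^{\pm1}$ and $\bb_0$ that contain $\bb_0$. It is an algebra
without unit, invariant under conjugation by $\ba$.

If all these words had trace zero, $\mathcal I$ would consist of nilpotent
operators, and so would be a nilpotent algebra. But
\[
(\ba^n\bb_0)^{t(a)}\in\ba^{\,nt(a)+t(b)}\,\mathcal I ,
\]
so $\ba^n\bb_0$ would be nilpotent. This contradiction gives the required word
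$W$.

Let $w\in U$ be the element obtained from $W$ by substituting $a,a^{-1},b$. Then
$t(w)=0$, and $w\ne1$ because its exponent sum in $b$ is positive. For
$\alpha\in A$, let $\Theta_\alpha\in\Q[H_d]$ be the part of
$\tr\theta(W(\ba,\ba^-,\bb))$ on which $\lambda=\alpha$. Define $\Theta'_\alpha$
in the same way. These are finite sums, supported on elements of $\Gamma$ and
$\Gamma'$ whose images in $\Phi$ are conjugate to $w$. In particular their
supports lie in $\Pi$ and $\Pi'$.

Since \eqref{alltraces} holds for all $\rho$, the sums $\Theta_\alpha$ and
$\Theta_\alpha'$ are equal as combinations of conjugacy classes of $E_d$. For
some $\alpha$ this combination is nonzero. So an element $c$ of the support of
$\Theta_\alpha$ is conjugate in $G$ to an element $c'$ of the support of
$\Theta'_\alpha$. This proves Proposition~\ref{curve}. \qed
\end{emf}

\subsection{Proof of Proposition~\ref{real}}\label{preal}
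We no longer identify $G$ with $G'$. We begin with some facts that hold for both
$\Pi$ and $\Pi'$.

\begin{emf}\label{axes}{\bf Axes.}
Let $T$ be the universal cover of a wedge of circles that is a spine of $\Sigma$.
Let $\ov T$ be the inverse limit of the finite graphs $\Pi_1\backslash T$ over the
open subgroups $\Pi_1$. Its vertex set is $\ov\Pi$, and two vertices are joined
by a finite path exactly when they lie in the same coset $v\Pi$. Since
$\Pi_1^p[\Pi_1,\Pi_1]$ is open, $H_1(\ov T;\Fp)=0$. So $\ov T$ is a $p$-tree, on
which $\ov\Pi$ acts freely.

We use three facts from \cite[Section 2.4]{Ribes}. Closed connected subgraphs of
$\ov T$ are subtrees. A nonempty intersection of subtrees is a subtree. Every
$g\ne1$ in $\ov\Pi$ has a unique minimal invariant subtree $\Ax(g)$.

Let $1\ne g\in\Pi$, and let $r$ generate its centralizer in $\Pi$. The group
$\ov{\gen r}\cap\Pi$ is Abelian, so it equals $\gen r$. Hence the closure of the
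usual axis of $g$ is the inverse limit of the cycles obtained by dividing that
axis by the open subgroups of $\gen r$. Its vertices in $\Pi$ are those of the
usual axis. An infinite subtree of it maps onto each of these cycles, and so is
the whole of it. Thus this closure is $\Ax(g)$, and all its proper subtrees are
finite.

Call a nontrivial element of $\ov\Pi$ \emph{tame} if it is conjugate to an element
of $\Pi$. We note three consequences.
\begin{enumerate}
\item[(T1)] \emph{If $\Ax(ugu^{-1})=u\Ax(g)$ contains a vertex of $\Pi$, then
$u\in\Pi\,\ov{\gen r}$.} This is immediate from the description of $\Ax(g)$. So a
tame element whose axis meets $\Pi$ lies in $\Pi$, and elements of $\Pi$ that are
conjugate in $\ov\Pi$ are conjugate in $\Pi$.
\item[(T2)] \emph{The axes of two tame elements that do not commute have finite
intersection.} Otherwise the axes coincide. After a conjugation they contain the
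vertex $1$. Then both elements lie in $\Pi$ and have the same usual axis, so they
commute.
\item[(T3)] \emph{If $u\in\ov\Pi$ normalizes $\Pi$, then $u\in\Pi$.} Let
$g_1,g_2\in\Pi$ be the conjugates by $u$ of two elements of the free basis. Both
axes contain $u$. Join their usual axes by a finite path $\ell$ in $T$. By (T2),
$\Ax(g_1)\cap(\Ax(g_2)\cup\ell)$ is a finite subtree. It contains $u$ and a
vertex of $\Pi$, so $u\in\Pi$.
\end{enumerate}
\end{emf}

Compose $x$ with an inner automorphism so that $x(c)=c'$. The map $x$ still
preserves $t$, so $x(\ov\Pi)=\ov{\Pi'}$ and $x(\tau)\in\ov{\Pi'}\tau'$. Let
$\mathcal A$ be the set of conjugates in $\Pi$ of the elements
$\tau^jc\tau^{-j}$, $j\in\Z$. Then $x(g)$ is tame for every $g\in\mathcal A$.

The element $c$ is not peripheral in $\Pi$, since its image in $\Phi$ is
nontrivial. Give the interior of $\Sigma$ a complete hyperbolic metric of finite
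area. Say that $g,h\in\mathcal A$ \emph{cross} if their geodesic axes in the
hyperbolic plane cross.

\begin{prop}\label{cross}
If $g,h\in\mathcal A$ cross, then $\Ax(xg)\cap\Ax(xh)$ is finite and nonempty.
\end{prop}

\begin{proof}
Finiteness follows from (T2). Let $\ell_g,\ell_h$ be the geodesic axes, with
stabilizers $\gen r,\gen s$ in $\Pi$. The elements $u\in\Pi$ for which $u\ell_h$
crosses $\ell_g$ form finitely many double cosets $\gen ru\gen s$.

Suppose that such an element has the form $u=z_1z_2$, with $z_1\in\ov{\gen r}$
and $z_2\in\ov{\gen s}$. Then $z_1$ maps $\Ax(g)\cap\Ax(h)$ onto
$\Ax(g)\cap u\Ax(h)$. Both sets are finite subtrees. Both contain vertices of
$\Pi$, because crossing geodesics correspond to intersecting lines of the planar
tree $T$. Hence $z_1\in\Pi$, and $u\in\gen r\gen s$. It follows that every
sufficiently small open normal subgroup $\Pi_1$ misses all these double cosets
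except $\gen r\gen s$.

In the corresponding cover $\Sigma_1$, the closed geodesics covered by $\ell_g$
and $\ell_h$ therefore meet, and all their intersections have the same sign. Put
$q=[\Pi:\Pi_1]$. Then $g^q$ and $h^q$ have nonzero intersection number in the
closed surface obtained by capping $\Sigma_1$.

Let $\Sigma_1'$ be the cover of $\Sigma'$ that corresponds to $x(\ov\Pi_1)$.
Since $x$ preserves conjugates of meridians, it induces an isomorphism between
the pro-$p$ completions of the groups of the two capped surfaces. The cup product
of a closed surface is that of its pro-$p$ completion. So this isomorphism
preserves the intersection form over $\Z_p$ up to a unit, and $x(g^q)$ and
$x(h^q)$ have nonzero intersection number.

These two classes are represented by cycles in the images of $\Ax(xg)$ and
$\Ax(xh)$ in the spine of $\Sigma_1'$. So the two images meet. This holds for all
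small $\Pi_1$, and by compactness the axes meet.
\end{proof}

For a crossing pair, the finite subtree $\Ax(xg)\cap\Ax(xh)$ lies in one coset
$\kappa(g,h)\in\ov{\Pi'}/\Pi'$. We show that this coset does not depend on the
pair.

Since $L$ is hyperbolic, the monodromy of $N$ is pseudo-Anosov. Split
$\mathcal A$ into two families according to the parity of $j$. Elements of
different families do not commute, since the monodromy has no periodic
non-peripheral conjugacy classes. The subsurface filled by either family is
invariant under the square of the monodromy, so it is all of $\Sigma$, and it is
filled by finitely many of the curves. Hence the union of the geodesic axes of
either family is connected, and every element of $\mathcal A$ crosses an element
of either family.

Suppose that $h$ and $h'$ both cross $g$. Using the family that does not contain
$g$, join $h$ to $h'$ by a chain $h=h_1,\dots,h_k=h'$ in which consecutive
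elements cross and no element commutes with $g$. By Proposition~\ref{cross} the
union of the $\Ax(xh_i)$ is a subtree. By (T2) its intersection with $\Ax(xg)$ is
a finite subtree. So $\kappa(g,h)=\kappa(g,h')$.

The crossing relation connects $\mathcal A$, so $\kappa$ has a constant value
$v\Pi'$. For $u\in\Pi$ we have
$\kappa(ugu^{-1},uhu^{-1})=x(u)\kappa(g,h)$. Thus $x(\Pi)\subset v\Pi'v^{-1}$,
and after one more conjugation $x(\Pi)\subset\Pi'$.

The conjugacy class in $G'$ of a meridian is a union of $\ov{\Pi'}$-conjugacy
classes of meridians. So by (T1) the injection $x:\Pi\to\Pi'$ sends meridians to
conjugates in $\Pi'$ of meridians. An injection of surface groups that preserves
peripheral elements is induced by a finite covering
\cite[Theorem 13.1]{Hempel}. The groups $\Pi$ and $\Pi'$ have the same rank
$\dim H^1(\ov\Pi;\Fp)$, so the covering is a homeomorphism.

Finally, $x(\tau)\tau'^{-1}\in\ov{\Pi'}$ normalizes $\Pi'$. By (T3) it lies in
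$\Pi'$. Hence $x(\Gamma)=\Gamma'$. \qed

\subsection{Proof of Corollary~\ref{classes}}\label{pclasses}
By Theorem~\ref{main} and Thurston's hyperbolization theorem for mapping tori, it
suffices to show that the monodromy of the exterior of a closed braid $L$ that is
a knot in the class $\alpha$ is pseudo-Anosov.

If the monodromy were periodic, $L$ would be a fiber of a Seifert fibration of
$M$. This is impossible when $M$ is hyperbolic. When $M=F\times S^1$ it would
make a power of $\alpha$ central, which is impossible since $\alpha$ fills $F$.

Suppose that the monodromy is reducible, and consider the orbit of one reducing
curve. If its curves bound discs in $F$, each of these discs contains the same
number $k\ge2$ of points of $L$, so the discs are disjoint. They sweep out a
solid torus in which $L$ has winding number $k$. Then $\alpha$ is a $k$-th power,
contrary to the assumption.

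Otherwise the curves sweep out a $\pi_1$-injective torus or Klein bottle disjoint
from $L$. There is no such surface in a closed hyperbolic manifold. In
$F\times S^1$ it is isotopic to a vertical torus, and then $\alpha$ does not fill
$F$. This proves the Corollary. \qed

\end{document}
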